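\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\Eff}{\mathcal{F}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ribbon Cobordisms via Correction Terms]{Ribbon Cobordisms Between Lens Spaces via Correction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huber's classification of ribbon rational homology cobordisms between lens spaces, and between their connected sums.
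The analysis of lattice embeddings in the original proof is replaced by a counting argument, based on the fact that a mixed second difference of the correction terms of a lens space is constant away from one point.
We make no use of Lisca's classification of sums of lens spaces bounding rational balls, and in fact recover it from the case of a single summand.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two oriented rational homology $3$-spheres $Y_{1}$ and $Y_{2}$ are \emph{rational homology cobordant} if $-Y_{1}\amalg Y_{2}$ bounds a smooth, compact, oriented $4$-manifold $W$ with $H_{*}(W,Y_{i};\Q)=0$, $i=1,2$.
Such cobordisms arise as branched double covers of knot concordances, and the cover of a ribbon concordance needs no $3$-handles.
This led Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} to study the following relation.

\begin{definition}
A \emph{ribbon cobordism} from $Y_{1}$ to $Y_{2}$ is a rational homology cobordism obtained from $Y_{1}\times I$ by attaching handles of index $1$ and $2$.
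The notation $Y_{1}\leq Y_{2}$ means that there is one.
\end{definition}

This relation is a partial order, by work of Friedl, Misev and Zentner \cite{FMZ} for irreducible manifolds and by a recent preprint of Ghanem \cite{Ghanem} in general.
For lens spaces and their connected sums it was determined completely by Huber \cite{Huber,HuberThesis}.
The purpose of this paper is to give a simpler proof of his results.

The statements involve two kinds of sets introduced by Lisca.
The first is the set $\Err$ of fractions $p/q>1$ for which $L(p,q)$ bounds a rational homology ball.
Lisca determines $\Err$ and shows that the ball can always be chosen to be the double cover of $B^{4}$ branched along a ribbon surface, so that $S^{3}\leq L(p,q)$ for all $p/q\in\Err$ \cite[Theorem 1.2]{Lisca1}.
The second kind comes from \cite{Lisca2}:
$$
\Eff_{n}=\left\lbrace\frac{nm^{2}}{nmk+1}\ \middle|\ m>k>0,\ \gcd(m,k)=1\right\rbrace,\quad n\geq 2.
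$$

\begin{theorem}[Huber]\label{thm1}
We have $L(p_{1},q_{1})\leq L(p_{2},q_{2})$ if and only if, possibly after reversing the orientations of both lens spaces, we are in one of the following cases:
\begin{enumerate}
\item $L(p_{1},q_{1})\cong L(p_{2},q_{2})$;
\item there is an $n\geq 2$ with $L(p_{1},q_{1})\cong L(n,1)$ and $p_{2}/q_{2}\in\Eff_{n}$;
\item $L(p_{1},q_{1})\cong S^{3}$ and $p_{2}/q_{2}\in\Err$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
\leavevmode
\begin{enumerate}
\item For $p_{1}=1$ the theorem is the result of Lisca quoted above, and, like Huber, we cite it for that case.
For $p_{1}>1$ our proof uses nothing from \cite{Lisca1,Lisca2}, and no lattices.
\item The published version of \cite{Huber} allows any rational homology sphere $Y$ in place of $L(p_{1},q_{1})$.
This reduces to Theorem \ref{thm1}.
Indeed, $\pi_{1}(Y)$ embeds in a quotient of $\pi_{1}(L(p_{2},q_{2}))$ \cite[Proposition 2.1]{DLVW}, so it is finite cyclic, and $Y$ is a lens space by geometrization.
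\end{enumerate}
\end{remarks*}

Ribbon cobordisms can be summed along vertical arcs that avoid the handles.
Thus $Y_{1}\leq Y_{2}$ and $Y_{1}'\leq Y_{2}'$ imply $Y_{1}\#Y_{1}'\leq Y_{2}\#Y_{2}'$.

\begin{theorem}[Huber]\label{thm2}
Each of the following ordered pairs is joined by a ribbon cobordism, where $n\geq 2$ throughout:
\begin{enumerate}
\item $(L(p,q),L(p,q))$, $p/q>1$;
\item $(L(n,1),L(p,q))$, $p/q\in\Eff_{n}$;
\item $(S^{3},L(p,q))$, $p/q\in\Err$;
\item $(S^{3},L(p,p-q)\#L(p,q))$, $p/q>1$;
\item $(S^{3},L(n,n-1)\#L(p,q))$, $p/q\in\Eff_{n}$;
\item $(S^{3},L(p_{1},p_{1}-q_{1})\#L(p_{2},q_{2}))$, $p_{1}/q_{1},p_{2}/q_{2}\in\Eff_{n}$;
\item $(S^{3},L(p_{1},q_{1})\#L(p_{2},q_{2}))$, $p_{1}/q_{1},p_{2}/q_{2}\in\Eff_{2}$.
\end{enumerate}
If $Y_{1}$ and $Y_{2}$ are connected sums of lens spaces and $Y_{1}\leq Y_{2}$, then some sum of such cobordisms, each taken with one of its two orientations, is a ribbon cobordism from $Y_{1}$ to $Y_{2}$.
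\end{theorem}

Huber derives from these theorems a classification of ribbon $\chi$-concordances between sums of $2$-bridge links, for which we refer to \cite{Huber}.

\subsection*{Outline of the proof and organization}
Huber uses Donaldson's theorem to embed a sum of linear lattices in $\Z^{N}$, and observes that the ribbon condition makes the lattice of $-Y_{1}$ primitive.
He then goes through the possible embeddings.
This requires the main theorem of \cite{Lisca2} as well as the case analysis inside its proof, which in turn rests on the combinatorics of \cite{Lisca1}.

We work with the correction terms of Ozsv\'ath and Szab\'o \cite{OS} instead.
Suitably normalized, those of $L(p,q)$ form a function $f$ on $\Z/p$ such that
$$
f(x)-f(x-1)-f(x-q)+f(x-1-q)+1/p
$$
is the indicator function of a point.
If $L(n,r)\leq L(p,q)$, then $p=nm^{2}$, and, after a translation, the restriction of $f$ to the multiples of $m$ has period $nm$.
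Summing the above expression over an $m\times m$ square produces $m$ explicit points of $\Z/p$, and periodicity forces them to make up a single residue class modulo $nm$.
For $n,m\geq 2$ this can only happen if $q=nmk\pm1$ with $\gcd(m,k)=1$.
For connected sums, we apply the same argument to each summand, and a character sum then shows that the summands cancel in pairs.

The closest precedents for this approach concern \emph{integral} homology cobordisms, which correspond to $m=1$.
Doig and Wehrli \cite{DW} reprove the classification of lens spaces up to integral homology cobordism by playing two instances of a first-difference formula of Lee and Lipshitz \cite{LL} against each other.
Lemma \ref{unique} is a shortened form of their argument.
Miller Eismeier \cite{ME} treats connected sums using the non-vanishing of the Fourier transform of the correction terms, which is essentially the Reidemeister torsion (cf.\ \cite{Nemethi}).
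Our second-difference identity is another way of writing that torsion, and we borrow the use of non-vanishing in Proposition \ref{pairing}.
What we add is Lemma \ref{key}, which handles $m>1$, and its combination with the linking form in Section \ref{proof2}.

Section \ref{prelim} contains the counting argument and the topological facts we need.
Theorem \ref{thm1} is proved in Section \ref{proof1}, and Theorem \ref{thm2} in Section \ref{proof2}.

\subsection*{Conventions and notation}
For coprime integers $p\geq 1$ and $q$, we let $L(p,q)$ be the result of $p/q$-surgery on the unknot.
Manifolds are oriented, and $\cong$ denotes orientation-preserving homeomorphism.
Thus $L(p,q)$ depends only on $q$ modulo $p$, and we have $L(1,q)\cong S^{3}$, $-L(p,q)\cong L(p,-q)$, and $L(p,q)\cong L(p,q')$ whenever $qq'\equiv1\pmod p$.
When asking whether $p/q$ lies in $\Err$ or $\Eff_{n}$, we take $p>q>0$.
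Coefficients are in $\Z$ unless indicated.

\section{Preliminaries}\label{prelim}

\subsection{Functions on cyclic groups}

Let $G$ be a cyclic group of order $p\geq 1$.
For $a\in G$ and $f\colon G\to\Q$, set $\nabla_{a}f(x)=f(x)-f(x-a)$.
These operators commute with each other.
We write $\delta_{c}$ for the indicator function of $c\in G$, so that $\nabla_{a}\delta_{c}=\delta_{c}-\delta_{c+a}$.

\begin{definition}\label{type}
Let $q$ be coprime to $p$.
A function $f\colon G\to\Q$ has \emph{type $(p,q)$} if there are a generator $a\in G$ and an element $c\in G$ such that
$$
\nabla_{a}\nabla_{qa}f=\delta_{c}-1/p.
$$
\end{definition}

\begin{remark}\label{type_rem}
This property is preserved by adding a constant to $f$, and by precomposing $f$ with a translation or a group isomorphism.
Since $\nabla_{-b}f(x)=-\nabla_{b}f(x+b)$, the negative of a function of type $(p,q)$ has type $(p,-q)$.
\end{remark}

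\begin{lemma}\label{unique}
If $f$ has both type $(p,q)$ and type $(p,q')$, then $q'\equiv q^{\pm1}\pmod p$.
In particular, $L(p,q)\cong L(p,q')$.
\end{lemma}

\begin{proof}
We may assume $p\geq 2$.
Write $\nabla_{a}\nabla_{b}f=\delta_{c}-1/p$ and $\nabla_{a'}\nabla_{b'}f=\delta_{c'}-1/p$, where $b=qa$ and $b'=q'a'$.
Then $\nabla_{a'}\nabla_{b'}\delta_{c}=\nabla_{a}\nabla_{b}\delta_{c'}$, that is,
$$
\delta_{c}+\delta_{c+a'+b'}-\delta_{c+a'}-\delta_{c+b'}=\delta_{c'}+\delta_{c'+a+b}-\delta_{c'+a}-\delta_{c'+b}.
$$
There is no cancellation within either side, because $a,b,a',b'$ are non-zero.
Comparing the positive terms gives $c=c'$ or $c=c'+a+b$.
Comparing the negative terms then gives $\{a',b'\}=\{a,b\}$ or $\{a',b'\}=\{-a,-b\}$, respectively.
In both cases $q'\equiv q^{\pm1}\pmod p$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $f\colon G\to\Q$ have type $(p,q)$, where $p=nm^{2}$ with $n,m\geq1$.
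Suppose that the restriction of $f$ to $mG$ descends to a function $\bar{f}$ on the cyclic group $mG/nmG$ of order $n$.
Then:
\begin{enumerate}
\item $\bar{f}$ has type $(n,q)$;
\item if $n,m\geq 2$, then $p/q$ or $p/(p-q)$ belongs to $\Eff_{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $G$ with $\Z/p$ in such a way that $\nabla_{1}\nabla_{q}f=\delta_{c}-1/p$.
Telescoping in both directions, we find
$$
\nabla_{m}\nabla_{qm}f(x)=\sum_{i,j=0}^{m-1}\nabla_{1}\nabla_{q}f(x-i-jq)=\sum_{i,j=0}^{m-1}\delta_{c+i+jq}(x)-\frac{1}{n}.
$$
For each $j$ there is exactly one $i_{j}\in\{0,\dots,m-1\}$ such that $y_{j}:=c+i_{j}+jq$ lies in $mG$.
Hence
\begin{equation}\label{square}
\nabla_{m}\nabla_{qm}f=\delta_{y_{0}}+\dots+\delta_{y_{m-1}}-1/n\quad\text{on }mG.
\end{equation}
By hypothesis, the left-hand side is invariant under translation by $nmG$.
So every element of the coset $y_{0}+nmG$ occurs among $y_{0},\dots,y_{m-1}$.
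This coset has $m$ elements, and therefore
\begin{equation}\label{coset}
y_{0},\dots,y_{m-1}\text{ are distinct and form one coset of }nmG.
\end{equation}
Now \eqref{square} reads $\nabla_{m}\nabla_{qm}\bar{f}=\delta_{[y_{0}]}-1/n$.
As $m$ generates $mG/nmG$, this proves (1).

Suppose that $n,m\geq2$, and take $p>q>0$.
Since $y_{j+1}-y_{j}=q-(i_{j}-i_{j+1})$, it follows from \eqref{coset} that
$$
i_{j}-i_{j+1}\equiv q\pmod{nm},\quad j=0,\dots,m-2.
$$
The integers on the left lie strictly between $-m$ and $m$, and $nm\geq 2m$, so they are all equal to the same integer $\eps$.
We have $\eps\neq0$ because $q$ is coprime to $nm$, and $(m-1)|\eps|=|i_{0}-i_{m-1}|\leq m-1$.
Thus $\eps=\pm1$.

Write $q=nmk+\eps$.
The points $y_{j}=y_{0}+jnmk$ are distinct modulo $nm^{2}$, so $\gcd(m,k)=1$.
Together with $p>q>0$, this gives $m>k>0$.
If $\eps=1$, then $p/q\in\Eff_{n}$.
If $\eps=-1$, then $p-q=nm(m-k)+1$, so $p/(p-q)\in\Eff_{n}$.
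\end{proof}

\subsection{Correction terms}

The spin$^{c}$ structures on a rational homology $3$-sphere $Y$ form a torsor over $H^{2}(Y)$, and each such structure $\spc$ has a correction term $d(Y,\spc)\in\Q$.
We use two of the basic results of Ozsv\'ath and Szab\'o.

First, $d$ is a homomorphism on the spin$^{c}$ rational homology cobordism group \cite[Theorem 1.2]{OS}.
That is, it is additive under connected sum, and
\begin{equation}\label{invariance}
d(Y_{1},\spc|_{Y_{1}})=d(Y_{2},\spc|_{Y_{2}})
\end{equation}
for every spin$^{c}$ structure $\spc$ on a rational homology cobordism from $Y_{1}$ to $Y_{2}$.

Second, for $p>q>0$, the genus one Heegaard diagram labels the spin$^{c}$ structures on $L(p,q)$ as $\spc_{i}=\spc_{0}+ia$, $i\in\Z/p$, for a generator $a\in H^{2}(L(p,q))$ (see \cite[Section 4.1]{OS} and the discussion in \cite{DW}).
By \cite[Proposition 4.8]{OS},
\begin{equation}\label{recursion}
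d(L(p,q),\spc_{i})=\frac{(2i+1-p-q)^{2}-pq}{4pq}-d(L(q,p),\spc_{i}),\quad 0\leq i<p+q,
\end{equation}
where the last term depends only on $i$ modulo $q$.

Given $Y$ and $\spc$, define $f_{Y,\spc}\colon H^{2}(Y)\to\Q$ by $f_{Y,\spc}(x)=-\frac{1}{2}d(Y,\spc+x)$.

\begin{lemma}\label{dlemma}
For every $\spc$, the function $f_{L(p,q),\spc}$ has type $(p,q)$.
\end{lemma}

\begin{proof}
This is trivial for $p=1$, so let $p>q>0$.
By Remark \ref{type_rem}, it suffices to consider $f(i)=-\frac{1}{2}d(L(p,q),\spc_{i})$ on $\Z/p$.
Subtracting the instances $i$ and $i+q$ of \eqref{recursion} gives the formula of Lee and Lipshitz \cite[Corollary 5.2]{LL},
$$
\nabla_{q}f(i+q)=\frac{p-1}{2p}-\frac{i}{p},\quad 0\leq i<p.
$$
The right-hand side changes by $-1/p$ when $i$ increases by one, except that it changes by $1-1/p$ when $i$ passes from $p-1$ back to $0$.
Hence $\nabla_{1}\nabla_{q}f=\delta_{q}-1/p$.
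\end{proof}

\subsection{Ribbon cobordisms and cohomology}

The ribbon hypothesis enters our obstruction only through the following standard computation.

\begin{lemma}\label{homlemma}
Let $W$ be a ribbon cobordism from $Y_{1}$ to $Y_{2}$, and set $m=|H_{1}(W,Y_{1})|$.
Then the restriction $H^{2}(W)\to H^{2}(Y_{1})$ is surjective with kernel of order $m$, and the restriction $H^{2}(W)\to H^{2}(Y_{2})$ is injective with image of index $m$.
\end{lemma}

\begin{proof}
The handle chain complex of $(W,Y_{1})$ is concentrated in degrees $1$ and $2$ and is rationally acyclic, so it is given by a square matrix of determinant $\pm m\neq0$.
Thus $H_{2}(W,Y_{1})=0$, $H^{3}(W,Y_{1})=0$ and $|H^{2}(W,Y_{1})|=m$.
As $H^{1}(Y_{1})=0$, the cohomology sequence of $(W,Y_{1})$ gives the first claim.
It also shows that $H^{3}(W)$ embeds in $H^{3}(Y_{1})\cong\Z$.
By duality, the sequence of $(W,Y_{2})$ contains
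$$
0=H_{2}(W,Y_{1})\to H^{2}(W)\to H^{2}(Y_{2})\to H_{1}(W,Y_{1})\to H^{3}(W).
$$
The last map goes from a finite group to a torsion-free one, so it vanishes.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{proof1}

We begin with the obstruction, and then construct the cobordisms of case (2).

\begin{proposition}\label{obstruction}
If $L(n,r)\leq L(p,q)$, then $p=nm^{2}$ for some $m\geq1$, and $L(n,r)\cong L(n,q)$.
If moreover $n,m\geq2$, then $p/q$ or $p/(p-q)$ belongs to $\Eff_{n}$.
\end{proposition}

\begin{proof}
Let $W$ be a ribbon cobordism from $Y_{1}=L(n,r)$ to $Y_{2}=L(p,q)$, and set $G=H^{2}(Y_{2})$.
Lemma \ref{homlemma} identifies $H^{2}(W)$ with the subgroup $mG$ of index $m$, and shows that it has order $nm$.
Hence $p=nm^{2}$, and restriction to $Y_{1}$ identifies $H^{2}(Y_{1})$ with $mG/nmG$.

Choose a spin$^{c}$ structure $\spc$ on $W$, and set $f_{i}=f_{Y_{i},\spc|_{Y_{i}}}$.
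Applying \eqref{invariance} to $\spc+x$ for all $x\in H^{2}(W)$, we see that $f_{2}|_{mG}$ descends to $f_{1}$.
By Lemma \ref{dlemma}, $f_{1}$ has type $(n,r)$ and $f_{2}$ has type $(p,q)$.
By Lemma \ref{key}(1), $f_{1}$ also has type $(n,q)$, so $L(n,r)\cong L(n,q)$ by Lemma \ref{unique}.
The last claim is Lemma \ref{key}(2).
\end{proof}

The following result is due to Lisca, who obtains it from a band move on $2$-bridge links \cite[Lemma 3.5]{Lisca2}.
We give a direct argument using two standard surgery moves (see e.g.\ \cite[Chapter 5]{GS} for the slam-dunk).

\begin{proposition}\label{construction}
If $p/q\in\Eff_{n}$, then $L(n,1)\leq L(p,q)$.
\end{proposition}

\begin{proof}
Write $p=nm^{2}$ and $q=nmk+1$.
Split $S^{1}\times S^{2}$ along a torus $T$ into two solid tori with common meridian $\mu$ and longitude $\lambda$.
Let $\gamma\subset T$ be a simple closed curve in the class $m\lambda+k\mu$, framed by $T$.
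The surgeries on $\gamma$ with coefficients $\pm1/n$ change the gluing of the solid tori by the $n$th powers of the two Dehn twists along $\gamma$.
For one choice of sign, the meridians of the solid tori therefore become $\mu$ and
$$
\mu+nm\gamma=p\lambda+q\mu,
$$
so the surgered manifold is $L(p,q)$ up to orientation.

By a slam-dunk, this surgery is equivalent to $0$-surgery on $\gamma$ together with $\mp n$-surgery on a meridian of $\gamma$.
The latter surgery alone yields $L(n,\mp1)\#(S^{1}\times S^{2})$, which is the outgoing boundary of $L(n,\mp1)\times I$ with a $1$-handle attached.
The former is then realized by attaching a $2$-handle, which runs algebraically $m\neq0$ times over the $1$-handle.
The result is a ribbon cobordism.
Reversing its orientation if necessary, we get $L(n,\eps)\leq L(p,q)$ for some $\eps\in\{\pm1\}$.
Finally, $L(n,\eps)\cong L(n,q)\cong L(n,1)$ by Proposition \ref{obstruction}.
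\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $L(p_{1},q_{1})\leq L(p_{2},q_{2})$, and set $n=p_{1}$.
By Proposition \ref{obstruction}, we have $p_{2}=nm^{2}$ and $L(p_{1},q_{1})\cong L(n,q_{2})$.
If $m=1$, this is case (1).
If $m\geq2$ and $n=1$, then capping off the cobordism with a $4$-ball shows that $p_{2}/q_{2}\in\Err$, which is case (3).
If $n,m\geq2$, then after possibly reversing both orientations we have $p_{2}/q_{2}\in\Eff_{n}$.
Then $q_{2}\equiv1\pmod n$, so $L(p_{1},q_{1})\cong L(n,1)$, which is case (2).

For the converse, note that $Y_{1}\leq Y_{2}$ implies $-Y_{1}\leq-Y_{2}$.
The three cases are realized by the product cobordism, by Proposition \ref{construction}, and by \cite[Theorem 1.2]{Lisca1}, respectively.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{proof2}

To pass to connected sums we use the linking form.
A \emph{linking form} on a finite Abelian group $G$ is a non-degenerate symmetric pairing with values in $\Q/\Z$.
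Every subgroup $A\subset G$ satisfies $|A||A^{\perp}|=|G|$, and $A$ is a \emph{metabolizer} if $A=A^{\perp}$.
If $Y$ bounds a rational homology ball $B$, then the image of $H^{2}(B)\to H^{2}(Y)$ is a metabolizer for the linking form of $Y$ (see \cite{CG}), which we call the metabolizer of $B$.
Given a direct sum $G_{1}\oplus\dots\oplus G_{r}$, we write $\pi_{j}$ for the projection to $G_{j}$, and $x_{j}=\pi_{j}(x)$.

\begin{proposition}\label{pairing}
For $j=1,\dots,r$, let $G_{j}$ be a cyclic group of order $n_{j}\geq2$ with a linking form, and let $f_{j}\colon G_{j}\to\Q$ have type $(n_{j},q_{j})$.
Let $A$ be a metabolizer of the orthogonal sum $\bigoplus_{j}G_{j}$.
Suppose that $\pi_{j}(A)=G_{j}$ for all $j$, and that $\sum_{j}f_{j}(x_{j})$ is constant on $A$.
Then the indices can be partitioned into pairs $\{i,j\}$ such that
\begin{enumerate}
\item the projection of $A$ to $G_{i}\oplus G_{j}$ is the graph of an isomorphism; and
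\item $n_{i}=n_{j}$ and $q_{i}\equiv-q_{j}^{\pm1}\pmod{n_{j}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $r$, the case $r=0$ being vacuous, and regard the $\pi_{j}$ as maps defined on $A$.
Choose $j$ with $n_{j}$ maximal, and an injective character $\psi\colon G_{j}\to\mathbb{C}^{*}$.
Multiplying the equation of Definition \ref{type} by $\psi$ and summing over $G_{j}$ gives
$$
(1-\psi(a))(1-\psi(q_{j}a))\sum_{y\in G_{j}}f_{j}(y)\psi(y)=\psi(c)\neq0.
$$
Set $S_{i}=\sum_{x\in A}f_{i}(x_{i})\psi(x_{j})$ for $i=1,\dots,r$.
As $\pi_{j}$ is onto, we have just shown that $S_{j}\neq0$.
On the other hand, $\sum_{i}S_{i}=0$, because $\sum_{i}f_{i}(x_{i})$ is constant and $\psi\circ\pi_{j}$ is a non-trivial character of $A$.
So $S_{i}\neq0$ for some $i\neq j$.
For $z\in\ker\pi_{i}$, the substitution $x\mapsto x+z$ shows that $S_{i}=\psi(z_{j})S_{i}$, whence $z_{j}=0$.
Thus $\ker\pi_{i}\subset\ker\pi_{j}$, and equality holds by the maximality of $n_{j}$.
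It follows that the projection $\Gamma$ of $A$ to $G_{i}\oplus G_{j}$ is the graph of an isomorphism $\phi\colon G_{i}\to G_{j}$.

The annihilator $\Gamma^{\perp}$ of $\Gamma$ in $G_{i}\oplus G_{j}$ lies in $A^{\perp}=A$, and hence in $\Gamma$.
Both groups have order $n_{j}$, so $\Gamma=\Gamma^{\perp}\subset A$.
Restricting $\sum_{l}f_{l}(x_{l})$ to $\Gamma$ shows that $f_{i}+f_{j}\circ\phi$ is constant.
By Remark \ref{type_rem}, $f_{i}$ has type $(n_{j},-q_{j})$, and Lemma \ref{unique} gives (2).
Finally, $A=\Gamma\oplus A'$ for a metabolizer $A'$ of $\bigoplus_{l\neq i,j}G_{l}$, and the induction hypothesis applies to $A'$.
\end{proof}

It remains to recognize the summands of case (3), and here we appeal to Lisca's theorem on a single lens space.
Let $\Lambda(p/q)$ be the intersection lattice of the positive-definite linear plumbing bounded by $L(p,q)$ whose weights are all at least $2$.
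The proof of \cite[Theorem 1.2]{Lisca1} shows that $p/q\in\Err$ provided that each of $\Lambda(p/q)$ and $\Lambda(p/(p-q))$ embeds in the standard Euclidean lattice of its own rank (see the introduction of \cite{Lisca1}, and \cite[Section 2]{Greene}).
We combine this with the usual correspondence between metabolizers and unimodular overlattices, which is also used in \cite{Greene}.

\begin{lemma}\label{single}
Suppose that $L(p_{1},q_{1})\#\cdots\#L(p_{r},q_{r})$, where $p_{i}>q_{i}>0$, bounds a rational homology ball $B$ with metabolizer $A$.
If $\pi_{j}(A)\subset A$, then $p_{j}/q_{j}\in\Err$.
\end{lemma}

\begin{proof}
Set $\Lambda_{i}=\Lambda(p_{i}/q_{i})$, let $X$ be the boundary connected sum of the corresponding plumbings, and let $Z=X\cup-B$.
Then $Z$ is closed and positive-definite, so $U=H^{2}(Z)/\text{torsion}$ has an orthonormal basis by Donaldson's theorem \cite{Donaldson}.
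Restriction embeds $U$ isometrically in $H^{2}(X)=\bigoplus_{i}\Lambda_{i}^{*}$.
By the Mayer--Vietoris sequence, its image is the preimage of $A\subset H^{2}(\partial X)=\bigoplus_{i}\Lambda_{i}^{*}/\Lambda_{i}$.
Since $\pi_{j}(A)\subset A$, we get an orthogonal splitting $U=U_{j}\oplus U'$ with $\Lambda_{j}\subset U_{j}\subset\Lambda_{j}^{*}$.
Each vector of norm one lies in $U_{j}$ or in $U'$, so $U_{j}$ is itself a standard lattice.
Thus $\Lambda(p_{j}/q_{j})$ embeds as required.
The same argument for $-B$ embeds $\Lambda(p_{j}/(p_{j}-q_{j}))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The pairs (1)--(3) are joined by ribbon cobordisms by Theorem \ref{thm1}.
For (4), the product of a punctured $L(p,q)$ with an interval is a rational homology ball with one handle of each index $0$, $1$ and $2$, and its boundary is $-L(p,q)\#L(p,q)$.
In particular, $S^{3}\leq-L(n,1)\#L(n,1)$.
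Applying Proposition \ref{construction} to one or both summands gives (5) and (6), and also (7), since $-L(2,1)\cong L(2,1)$.

Now let $W$ be a ribbon cobordism from $Y_{1}$ to $Y_{2}$, and write
$$
-Y_{1}=M_{1}\#\cdots\#M_{s},\quad Y_{2}=M_{s+1}\#\cdots\#M_{r},
$$
where $M_{j}=L(p_{j},q_{j})$ and $p_{j}>q_{j}>0$.
It suffices to sort the summands of $Y_{1}$ and $Y_{2}$ into groups of the forms (1)--(7), up to orientation.
Removing from $W$ a neighborhood of an arc from $Y_{1}$ to $Y_{2}$ leaves a rational homology ball $B$ bounded by $M_{1}\#\cdots\#M_{r}$.
Set $G_{j}=H^{2}(M_{j})$, and let $A\subset\bigoplus_{j}G_{j}$ be the metabolizer of $B$.
Choose a spin$^{c}$ structure $\spc$ on $B$, and let $f_{j}=f_{M_{j},\spc|_{M_{j}}}$, which has type $(p_{j},q_{j})$.
By additivity and \eqref{invariance},
\begin{equation}\label{sum}
f_{1}(x_{1})+\dots+f_{r}(x_{r})=0\quad\text{for all }x\in A.
\end{equation}

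We first apply Lemma \ref{key} to each summand.
Let $m_{j}$ be the index of $P_{j}=\pi_{j}(A)$ in $G_{j}$.
Since $A=A^{\perp}$, the subgroup $K_{j}=A\cap G_{j}$ is the annihilator of $P_{j}$ in $G_{j}$, so it has order $m_{j}$.
As $K_{j}\subset P_{j}$, we have
$$
p_{j}=n_{j}m_{j}^{2},\quad P_{j}=m_{j}G_{j},\quad K_{j}=n_{j}m_{j}G_{j},
$$
where $n_{j}=|P_{j}/K_{j}|$.
Adding an element of $K_{j}$ to $x\in A$ affects only the $j$th term of \eqref{sum}, so $f_{j}|_{P_{j}}$ descends to a function $\bar{f}_{j}$ on $P_{j}/K_{j}$.
By Lemma \ref{key}, $\bar{f}_{j}$ has type $(n_{j},q_{j})$, and
\begin{equation}\label{inF}
p_{j}/q_{j}\in\Eff_{n_{j}}\ \text{ or }\ p_{j}/(p_{j}-q_{j})\in\Eff_{n_{j}}\quad\text{whenever }n_{j},m_{j}\geq2.
\end{equation}
In these two cases, $q_{j}$ is congruent modulo $n_{j}$ to $1$ and to $-1$, respectively.

Each $P_{j}/K_{j}$ inherits a linking form.
The subgroup $A/\bigoplus_{j}K_{j}$ of $\bigoplus_{j}P_{j}/K_{j}$ is a metabolizer that projects onto every factor, and $\sum_{j}\bar{f}_{j}$ vanishes on it.
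After the trivial factors are discarded, Proposition \ref{pairing} therefore pairs up the indices $j$ with $n_{j}\geq2$.

By Lemma \ref{homlemma}, $A$ projects onto $H^{2}(Y_{1})=G_{1}\oplus\dots\oplus G_{s}$.
Hence every $i\leq s$ has $m_{i}=1$ and $n_{i}=p_{i}\geq2$, and its partner $j$ satisfies $j>s$ by Proposition \ref{pairing}(1).
By Proposition \ref{pairing}(2), the summand $-M_{i}$ of $Y_{1}$ is $L(n_{j},q_{j})$.
So $(-M_{i},M_{j})$ is of the form (1) if $m_{j}=1$.
If $m_{j}\geq2$, it is of the form (2) up to orientation, by \eqref{inF}.

Next, consider a pair $\{i,j\}$ with $i,j>s$, and set $n=n_{i}=n_{j}$, so that $q_{i}\equiv-q_{j}^{\pm1}\pmod n$.
Up to orientation, $(S^{3},M_{i}\#M_{j})$ is of the form (4) if $m_{i}=m_{j}=1$, and of the form (5) if exactly one of $m_{i},m_{j}$ equals $1$.
If $m_{i},m_{j}\geq2$ and opposite alternatives in \eqref{inF} hold for $i$ and $j$, it is of the form (6).
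If the same alternative holds for both, then $1\equiv-1\pmod n$, so $n=2$ and it is of the form (7).

Finally, an unpaired index $j$ has $j>s$ and $n_{j}=1$.
Then $\pi_{j}(A)=K_{j}\subset A$, so $(S^{3},M_{j})$ is of the form (3) by Lemma \ref{single}.
\end{proof}

\begin{remark}
The ribbon hypothesis was used only for the indices $i\leq s$.
With $s=0$, the argument applies to any rational homology ball bounded by a sum of lens spaces, and sorts the summands into the forms (3)--(7).
This deduces \cite[Theorem 1.1]{Lisca2} from \cite{Lisca1}.
\end{remark}

\end{document}
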